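\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{GHC}{Gonek--Hejhal Conjecture}
\newtheorem*{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{The size and distribution of the error term in a singular series average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{singular series, Riemann zeta-function, central limit theorem, omega theorem}
\subjclass[2020]{11N05, 11N37, 11M26, 60F05}

\begin{abstract}
We prove that the error term $E(x)$ in the Ces\`aro mean of the prime pair singular series is Gaussian about its local mean on almost all intervals of length $H$, when $H/\sqrt x\to\infty$ and $H\le x^{5/9}$. It follows that $|E(x)|$ is usually at least of order $x^{1/4}\sqrt{\log x}$. On the Riemann Hypothesis and the Gonek--Hejhal Conjecture this power of the logarithm is the correct one. We also prove unconditionally that $E(x)=\Omega_\pm(x^{1/4}\exp(c\sqrt{\log x}/\log\log x))$. The unboundedness of $E(x)/x^{1/4}$ was previously known only under a linear independence hypothesis for the zeros of the zeta-function.
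\end{abstract}

\maketitle

\section{Introduction}

The conjectured asymptotic formulas of Hardy and Littlewood for prime pairs and for the Goldbach problem both contain the singular series
\[
\mathfrak S(k)=\begin{cases}\displaystyle 2C_2\prod_{p\mid k,\ p>2}\frac{p-1}{p-2}&\text{for even }k\ge2,\\[2mm] 0&\text{for odd }k,\end{cases}
\qquad\qquad C_2=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).
\]
In the study of the variance of primes in short intervals, and of the pair correlation of the zeros of $\zeta(s)$, it enters through its Ces\`aro mean, see \cite{GM} and \cite{MS}. Our subject is the error term $E(x)$ defined by
\begin{equation}\label{Edef}
\sum_{k\le x}(x-k)\mathfrak S(k)=\frac12x^2-\frac12x\log x+\frac12(1-\gamma_0-\log2\pi)x+E(x),
\end{equation}
where $\gamma_0$ is Euler's constant.

Vaughan \cite{Vaughan} showed that $E(x)=o(x^{1/2})$, and that $E(x)\ll x^{5/12+\epsilon}$ on the Riemann Hypothesis. In the other direction Goldston and Suriajaya \cite{GS1} proved $E(x)=\Omega_\pm(x^{1/4})$. In \cite{GS2} they replaced $x-k$ by $(x-k)^m$, and for $m\ge2$ they showed under standard conjectures that the error term is $x^{m-3/4}$ times a bounded oscillating function. The case $m=1$ is the one that occurs in the variance of primes, and there the size of the error was left undetermined. They obtained
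\begin{equation}\label{unbounded}
\limsup_{x\to\infty}\frac{E(x)}{x^{1/4}}=\infty,\qquad \liminf_{x\to\infty}\frac{E(x)}{x^{1/4}}=-\infty,
\end{equation}
with no rate, on the hypothesis that the positive ordinates of the zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ are linearly independent over the integers.

Our aim is to find out how large $E(x)$ really is. The main result is an unconditional Gaussian law. Write
\[
\overline E(x,H)=\frac1H\int_x^{x+H}E(t)\,dt,
\]
and let $\kappa>0$ be the constant given by the Euler product \eqref{kappa} below.

\begin{theorem}\label{thm1}
Let $H=H(X)$ satisfy $H\le X^{5/9}$ and $H/\sqrt X\to\infty$ as $X\to\infty$. For all $x\in[X,2X]$ outside a set of measure $o(X)$ we have, uniformly in $x$ and in real $v$,
\[
\frac1H\meas\bigg\{t\in[x,x+H]:\ \frac{E(t)-\overline E(x,H)}{x^{1/4}\sqrt{\kappa\log(H/\sqrt X)}}\le v\bigg\}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^ve^{-u^2/2}\,du+o(1).
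\]
\end{theorem}

For comparison, Heath-Brown \cite{HB} proved that the error term in the divisor problem, divided by $x^{1/4}$, has a limiting distribution, and this distribution is not Gaussian. Gaussian laws for short increments in the circle and divisor problems are due to Hughes and Rudnick \cite{HR} and to Lester and Yesha \cite{LY}. Those proofs use moments of every order and need a scale parameter of size $X^{o(1)}$. In Theorem \ref{thm1} the ratio $H/\sqrt X$ may be a power of $X$. Since a Gaussian variable is unlikely to fall in any given short interval, we can bound $E(x)$ from below without knowing anything about $\overline E(x,H)$.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for every $\eta>0$,
\begin{equation}\label{small}
\limsup_{X\to\infty}\frac1X\meas\big\{x\in[X,2X]:\ |E(x)|\le\eta\,x^{1/4}\sqrt{\log x}\big\}\le C\eta .
\end{equation}
In particular $\int_X^{2X}E(x)^2\,dx\gg X^{3/2}\log X$ for all large $X$.
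\end{theorem}

Thus $|E(x)|/x^{1/4}$ tends to infinity on a set of density one. To see that Theorem \ref{thm2} has the right order we use part of a conjecture of Gonek \cite{Gonek} and Hejhal \cite{Hejhal}.

\begin{GHC}
The zeros of $\zeta(s)$ are simple, and there is a $k_0>1$ such that for $1\le k<k_0$
\begin{equation}\label{GH}
\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2k}\ll_k T(\log T)^{(k-1)^2}.
\end{equation}
\end{GHC}

Random matrix theory suggests that $k_0=3/2$ is admissible \cite{HKO}. The case $k=1$ is the hypothesis used in \cite{GS2}; we need values of $k$ slightly larger than $1$.

\begin{theorem}\label{thm3}
Assume the Riemann Hypothesis and the Gonek--Hejhal Conjecture. For every $\epsilon>0$ and large $X$,
\begin{equation}\label{ms}
(\log X)^2\ll\int_1^X\Big(\frac{E(x)}{x^{1/4}}\Big)^2\frac{dx}x\ll_\epsilon(\log X)^{2+\epsilon}.
\end{equation}
Moreover, for all $x$ in a set of logarithmic density one,
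\begin{equation}\label{normal}
x^{1/4}(\log x)^{1/2-\epsilon}\le|E(x)|\le x^{1/4}(\log x)^{1/2+\epsilon}.
\end{equation}
\end{theorem}

The upper bound in \eqref{ms} cannot be had without information on the zeros, since it makes the Mellin transform of $E(x)$ analytic to the right of the line $\sigma=1/4$. Gaussian behavior might suggest that the largest values of $E(x)/x^{1/4}$ are about $\log x$. In fact they exceed every power of $\log x$.

\begin{theorem}\label{thm4}
For every $c<1/3$ we have unconditionally
\begin{equation}\label{omega}
E(x)=\Omega_\pm\bigg(x^{1/4}\exp\Big(c\,\frac{\sqrt{\log x}}{\log\log x}\Big)\bigg).
\end{equation}
In particular \eqref{unbounded} is true. Further, for all large $X$ the interval $[X,4X]$ contains an $x$ with $|E(x)|\ge x^{1/4}\exp(c\sqrt{\log x}/\log\log x)$.
\end{theorem}

The omega results for the divisor and circle problems \cite{Sound}, \cite{Lamzouri}, and for Riesz means of Dirichlet series with a functional equation \cite{RSV}, gain only powers of logarithms. They also rely on non-negative coefficients in the dual series, which are not available here.

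The proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm4} do not use an explicit formula over the zeros. In the variable $y=\sqrt{2x}$ we approximate the increments of $E(x)/x^{1/4}$ by those of a trigonometric polynomial whose essential part is
\[
\sum_d\frac{\mu(d)}{\sqrt d}\cos\Big(\frac{2\pi y}d-\frac{3\pi}4\Big).
\]
Each dyadic range of $d$ contributes equally to the variance, and well separated ranges act like martingale differences. For this reason a fourth moment is enough for Theorem \ref{thm1}. Martingale approximation of this kind comes from the theory of lacunary series \cite{PS}, \cite{Berkes}, and Levin \cite{Levin} used it in a lattice point problem.

Theorem \ref{thm4} comes from the terms in which $d$ divides a product of small primes, and we isolate these by averaging over an arithmetic progression. That idea goes back to Erd\H os and Shapiro \cite{ES} and Montgomery \cite{Mont} for Euler's function, and to Maier \cite{Maier} for primes. As in the work of Granville and Soundararajan \cite{GrS}, the oscillation is detected by evaluating an Euler product at a complex point.

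We expect that $E(x)/(x^{1/4}\sqrt{\frac12\kappa\log x})$ is itself asymptotically standard normal, but we do not prove this. Nor do we improve the pointwise upper bounds for $E(x)$.

\section{The Inverse Mellin Transform and a Vorono\"i Formula}

We write $w=\sigma+it$ and $e(\theta)=e^{2\pi i\theta}$. We often use the mean value theorem of Montgomery and Vaughan \cite[Corollary 2]{MV1}: if each $\lambda_j$ is at distance at least $\delta_j>0$ from the others, then for any interval $I$
\begin{equation}\label{MV}
\int_I\Big|\sum_ja_je(\lambda_jy)\Big|^2dy\ll\sum_j|a_j|^2\big(|I|+\delta_j^{-1}\big).
\end{equation}

Let $b(n)=\sum_{d\mid n}1/d$, and define a multiplicative function $g$ by
\[
G(w)=\sum_{q=1}^\infty\frac{g(q)}{q^w}=\Big(1-\frac1{2^w}\Big)\prod_{p>2}\Big(1+\frac2{(p-2)p^w}-\frac p{(p-2)p^{2w}}\Big),\qquad\sigma>\frac12.
\]
From now on we put $\beta(d)=|g(d^2)|$. This equals $\prod_{p\mid d}p/(p-2)$ for odd squarefree $d$, and is zero otherwise. If $g(q)\ne0$ then $q=ld^2$ with $l$ and $d$ coprime and squarefree, and $g(l)\ll l^{-1+\epsilon}$. Standard estimates for multiplicative functions give
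\begin{equation}\label{means}
\sum_{n\le x}b(n)^2\ll x,\qquad\sum_{d\le x}\beta(d)^2\ll x,\qquad\sum_{q\le x}|g(q)|\ll x^{1/2}.
\end{equation}
A comparison of Euler products, as in \cite[Lemma 2.1]{GS2}, shows that
\[
\sum_{k=1}^\infty\frac{\mathfrak S(k)}{k^{w-1}}=\frac{4C_2}{2^w}\zeta(w-1)\zeta(w)G(w),\qquad\sigma>2,
\]
and that
\begin{equation}\label{Gcont}
\zeta(2w)G(w)=\frac1{1+2^{-w}}\prod_{p>2}\Big(1+\frac2{(p-2)(p^w+1)}\Big).
\end{equation}
The right side of \eqref{Gcont} is analytic and bounded in each half-plane $\sigma\ge\sigma_0>0$. By the functional equation,
\begin{equation}\label{Z}
Z(w):=\frac{\zeta(w-1)\zeta(w)}{w(w-1)}=K(w)\zeta(1-w)\zeta(2-w),\qquad K(w)=(2\pi)^{2w-2}\frac{\Gamma(1-w)}{\Gamma(1+w)},
\end{equation}
and $|K(w)|\asymp|t|^{-2\sigma}$ for bounded $\sigma$ and $|t|\ge1$. For fixed $1/2<\sigma<1$ we have
\begin{equation}\label{Zbound}
Z(w)\ll|w|^{-1/2-\sigma}|\zeta(w)|,
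\end{equation}
and this is integrable in $t$ because $\zeta(w)$ is bounded in mean square.

We write the sum in \eqref{Edef} as an inverse Mellin transform and move the line to $1/2<\sigma<1$. The residues at $w=2$ and $w=1$ are the main terms of \eqref{Edef}, by \cite[Lemma 2.2]{GS2}. Hence for all $x>0$
\begin{equation}\label{Eint}
E(x)=\frac{4C_2}{2\pi i}\int_{(\sigma)}Z(w)G(w)\Big(\frac x2\Big)^wdw,\qquad\frac12<\sigma<1 .
\end{equation}
We now change variables, and define
\begin{equation}\label{cE}
\cE(y)=\frac{\pi^2}{C_2\sqrt y}\,E\Big(\frac{y^2}2\Big)=\frac{4\pi^2}{2\pi i}\int_{(\sigma)}Z(w)G(w)4^{-w}y^{2w-1/2}\,dw .
\end{equation}
Taking $\sigma=7/12$ gives the crude bound $\cE(y)\ll y^{2/3}$. Let $\cD(y)$ be the last expression in \eqref{cE} with $G(w)$ replaced by $1$. Then
\begin{equation}\label{conv}
\cE(y)=\sum_{q=1}^\infty\frac{g(q)}{q^{1/4}}\,\cD\Big(\frac y{\sqrt q}\Big).
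\end{equation}

The expansion of $\cD$ in Bessel functions goes back to Wigert \cite{Wigert}. We prove the form we need.

\begin{lemma}\label{voronoi}
Let $\cD_N(y)=\sum_{n\le N}b(n)n^{-3/4}\cos(2\pi\sqrt n\,y-\frac{3\pi}4)$. For $U\ge2$ and $1\le N\le U$,
\[
\frac1U\int_U^{2U}|\cD(y)-\cD_N(y)|^2dy\ll N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth with compact support in $[1,\infty)$. The entire function $\int\varphi(y)y^{2w-1/2}dy$ decays rapidly in vertical strips. So in $\int\cD\varphi$ we may move the $w$-integral to $\sigma=-1/2$, and the simple pole at $w=0$ contributes $O(\int|\varphi(y)|y^{-1/2}dy)$. On the new line $Z(w)=K(w)\sum b(n)n^{w-1}$. We integrate term by term, move each integral back to $\sigma=3/4$, and apply
\[
\frac1{2\pi i}\int_{(3/4)}K(w)u^w\,dw=\frac{\sqrt u}{2\pi}J_1(4\pi\sqrt u),\qquad J_1(z)=\sqrt{\frac2{\pi z}}\cos\Big(z-\frac{3\pi}4\Big)+O(z^{-3/2}),
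\]
with $u=ny^2/4$. Since $\sum b(n)n^{-5/4}$ converges, we obtain
\begin{equation}\label{weak}
\int\cD\varphi=\sum_{n=1}^\infty\frac{b(n)}{n^{3/4}}\int\varphi(y)\cos\Big(2\pi\sqrt n\,y-\frac{3\pi}4\Big)dy+O\Big(\int\frac{|\varphi(y)|}{\sqrt y}\,dy\Big).
\end{equation}

Moving the line to the right instead shows that, with $u=y^2/4$, the function $\sqrt y\,\cD(y)/4\pi^2$ differs from $\sum_{n\le u}(u-n)b(n)$ by a linear combination of $u^2$, $u\log u$ and $u$. Hence $\cD$ has Lipschitz constant $O(U^3)$ on $[1,3U]$. Fix an even smooth $\psi\ge0$ with support in $[-1,1]$ and integral $1$. For $U\le y_0\le2U$ we take $\varphi(y)=U^4\psi(U^4(y-y_0))$ in \eqref{weak}, and find
\[
\cD(y_0)=\sum_{n=1}^\infty\frac{b(n)}{n^{3/4}}\,\widehat\psi\Big(\frac{\sqrt n}{U^4}\Big)\cos\Big(2\pi\sqrt n\,y_0-\frac{3\pi}4\Big)+O(U^{-1/2}).
\]
The terms with $n\le N$ give $\cD_N(y_0)+O(U^{-1})$. By \eqref{MV} and \eqref{means} the sum of the others has mean square
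\[
\ll\sum_{n>N}\frac{b(n)^2}{n^{3/2}}\Big|\widehat\psi\Big(\frac{\sqrt n}{U^4}\Big)\Big|^2\Big(1+\frac{\sqrt n}U\Big)\ll N^{-1/2}+\frac{\log U}U\ll N^{-1/2}.\qedhere
\]
\end{proof}

When $\cD$ is replaced by its expansion in \eqref{conv}, the frequency $\sqrt\nu$, where $\nu=u/v$ is a positive rational in lowest terms, receives the coefficient
\begin{equation}\label{cnu}
c(\nu)=\sum_{n/q=\nu}\frac{b(n)g(q)}{n^{3/4}q^{1/4}}=\frac1{u^{3/4}v^{1/4}}\sum_{r=1}^\infty\frac{b(ur)g(vr)}r .
\end{equation}
If $\nu=\prod p^{j_p}$, then $c(\nu)=\prod_pc_p(j_p)$, where
\[
c_p(j)=\sum_{\max(0,-j)\le i\le2}g(p^i)\,b(p^{i+j})\,p^{-i-3j/4}.
\]
Thus $c_p(j)=0$ for $j\le-3$, and
\begin{equation}\label{local}
c_p(-2)=\frac{g(p^2)}{\sqrt p},\quad c_p(-1)\ll p^{-5/4},\quad c_p(0)=1+O(p^{-2}),\quad c_p(j)\ll p^{-3j/4}\ \ (j\ge1).
\end{equation}
No $c_p(0)$ vanishes, since $c_2(0)=1/4$ and $c_p(0)=1+(1+p^{-1}-p^{-2})/(p(p-2))$ for $p>2$. We may therefore define the positive constants
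\begin{equation}\label{kappa}
A=\prod_p\Big(1-\frac1p\Big)\sum_{j\ge-2}c_p(j)^2,\qquad\kappa=\frac{C_2^2A}{\sqrt2\,\pi^4}.
\end{equation}

Each $\nu$ with all $j_p\ge-2$ has a unique representation
\begin{equation}\label{rep}
\nu=\frac\alpha{d^2},\qquad\alpha=\frac ul,\qquad l,d\ \text{squarefree},\qquad u,l,d\ \text{pairwise coprime}.
\end{equation}
We write $c(\alpha,d)=c(\nu)$ in this case, and put $c(\alpha,d)=0$ for all other $d$. Let $c^*(\nu)$ be the sum \eqref{cnu} with $|g|$ in place of $g$. Its local factors satisfy the same estimates as in \eqref{local}, so that
\begin{equation}\label{cstar}
c^*(\nu)\ll u^{-2/3}\,l^{-1}\beta(d)\,d^{-1/2}.
\end{equation}
For squarefree $d$ coprime to $ul$ we have $c(\alpha,d)^2=c(\alpha)^2\prod_{p\mid d}c_p(-2)^2/c_p(0)^2$, and each factor of the product is $1/p+O(p^{-2})$. The usual convolution argument gives
\begin{equation}\label{Aalpha}
\sum_{d\le x}c(\alpha,d)^2=A(\alpha)\log x+O_\alpha(1),\qquad
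A(\alpha)=c(\alpha)^2\prod_p\Big(1-\frac1p\Big)\Big(1+1_{p\nmid ul}\frac{c_p(-2)^2}{c_p(0)^2}\Big).
\end{equation}
Summing prime by prime, we see that $\sum_\alpha A(\alpha)=A$.

Now let $Y$ be large, put $Q=Y^{9/20}$ and $N=Y^{13/20}$, and define
\[
P(y)=\sum_{q\le Q}\frac{g(q)}{q^{1/4}}\,\cD_N\Big(\frac y{\sqrt q}\Big)=\sum_\nu c_Y(\nu)\cos\Big(2\pi\sqrt\nu\,y-\frac{3\pi}4\Big).
\]
Here $c_Y(\nu)$ is the part of \eqref{cnu} with $n\le N$ and $q\le Q$, so $|c_Y(\nu)|\le c^*(\nu)$. Two distinct frequencies of $P$ satisfy
\begin{equation}\label{spacing}
\big|\sqrt{n/q}-\sqrt{n'/q'}\big|\ge\frac1{qq'(\sqrt{n/q}+\sqrt{n'/q'})}\ge\frac1{2Q^{3/2}N^{1/2}}=\frac1{2Y}.
\end{equation}
If $u,v\le Y^{1/4}$, the terms of \eqref{cnu} missing from $c_Y(u/v)$ have $r>Y^{1/5}$. The Euler product gives $\sum_rb(ur)|g(vr)|r^{-2/3}\ll(uv)^\epsilon$, and hence
\begin{equation}\label{cY}
c(u/v)-c_Y(u/v)\ll Y^{-1/16}v^{-1/4}\qquad(u,v\le Y^{1/4}).
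\end{equation}

The polynomial $P$ does not account for the slowly varying part of $\cE$, which is governed by the lower zeros of $\zeta(s)$. It does account for the increments of $\cE$. We measure these by the seminorm
\[
\|f\|_W^2=\frac1{YW}\iint_{\substack{y,y'\in[Y,2Y]\\|y-y'|\le W}}|f(y)-f(y')|^2\,dy\,dy' .
\]

\begin{lemma}\label{approx}
For $1\le W\le Y^{1/9}$ we have $\|\cE-P\|_W^2\ll WY^{-1/9}+Y^{-1/10}$.
\end{lemma}

\begin{proof}
Let $R(y)$ be the part of \eqref{conv} with $q>Q$. For $q\le Q$ we apply Lemma \ref{voronoi} with $U=Y/\sqrt q\ge N$. By Minkowski's inequality and \eqref{means},
\[
\|\cE-P-R\|_W\ll\Big(\frac1Y\int_Y^{2Y}|\cE-P-R|^2\Big)^{1/2}\ll N^{-1/4}\sum_{q\le Q}\frac{|g(q)|}{q^{1/4}}\ll\Big(\frac QN\Big)^{1/4}=Y^{-1/20}.
\]

The function $R$ is given by the integral in \eqref{cE} with $G_Q(w)=\sum_{q>Q}g(q)q^{-w}$ in place of $G(w)$. We take $\sigma=1/2+\epsilon$ with $\epsilon=10^{-4}$, and put $T=Y/W$. For $|\tau|\le1/T$, Plancherel's theorem and \eqref{Zbound} give
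\begin{equation}\label{planch}
\int_0^\infty|R(ye^\tau)-R(y)|^2\frac{dy}{y^{2+4\epsilon}}\ll\int_{-\infty}^\infty\min\Big(\frac1{T^2},\frac1{|w|^2}\Big)|\zeta(w)G_Q(w)|^2\,dt .
\end{equation}
In $G_Q$ we write $q=ld^2$. For fixed $l$ and $V\ge1$, \eqref{MV} gives
\[
\int_{-V}^V\Big|\sum_{\substack{d>\sqrt{Q/l}\\(d,l)=1}}\frac{g(d^2)}{d^{2w}}\Big|^2dt\ll\sum_{d>\sqrt{Q/l}}\frac{\beta(d)^2(V+d)}{d^{2+4\epsilon}}\ll V\sqrt{\frac lQ}+1 .
\]
The sum of $|g(l)|l^{-1/4}$ over squarefree $l$ converges, so $\int_{-V}^V|G_Q|^2dt\ll VQ^{-1/2}+1$. Also $G_Q(w)\ll1$, and $\int_{-V}^V|\zeta(w)|^4dt\ll V$ by \cite[Theorem 7.5]{Titchmarsh}. Cauchy's inequality now yields
\[
\int_{-V}^V|\zeta(w)G_Q(w)|^2dt\ll VQ^{-1/4}+V^{1/2}.
\]
Using this for $V=T,2T,4T,\dots$, we find that the right side of \eqref{planch} is $\ll T^{-1}Q^{-1/4}+T^{-3/2}\ll T^{-1}Y^{-9/80}$. In the definition of $\|R\|_W$ we substitute $y'=ye^\tau$, where $|\tau|\le1/T$. This gives
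\[
\|R\|_W^2\ll Y^{1+4\epsilon}T^{-1}Y^{-9/80}\ll WY^{-1/9}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The frequencies $1/d$ satisfy many linear relations. We first show that the non-trivial relations among four of them have finite total weight.

\begin{lemma}\label{four}
Let $a_1,\dots,a_4$ be fixed non-zero integers. Give a quadruple $\mathbf d=(d_1,\dots,d_4)$ of positive squarefree integers the weight $\prod_i\beta(d_i)d_i^{-1/2}$. Then the solutions of
\[
\frac{a_1}{d_1}+\frac{a_2}{d_2}+\frac{a_3}{d_3}+\frac{a_4}{d_4}=0
\]
in which no two terms have sum zero have finite total weight.
\end{lemma}

\begin{proof}
Let $z_0=2\max|a_i|$. Call $\mathbf d$ \emph{linked} if every prime $p>z_0$ which divides one entry divides at least two. Every solution is linked. The linked quadruples with no prime factor above $z$ have total weight
\[
\ll\prod_{p\le z}\big(1+6p^{-1}+O(p^{-3/2})\big)\ll\log^6z .
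\]
So those whose largest prime factor is a given $p>z_0$ have weight $\ll p^{-1}\log^6p$. If $p$ is required to divide at least three entries, the bound is $p^{-3/2}\log^6p$, which is summable. Only finitely many quadruples have no prime factor above $z_0$.

There remain the solutions whose largest prime factor $p>z_0$ divides $d_i$ exactly for $i$ in a two-element set $I$. Removing $p$ leaves a linked quadruple $\mathbf d'$, and
\[
\frac1p\sum_{i\in I}\frac{a_i}{d_i'}=-\sum_{i\notin I}\frac{a_i}{d_i'}\ne0 .
\]
Hence $p$ is determined by $I$ and $\mathbf d'$. The weight of $\mathbf d$ is $O(1/p)$ times that of $\mathbf d'$, and $p$ exceeds the largest prime factor $p'$ of $\mathbf d'$. These solutions therefore have total weight $\ll1+\sum_{p'}(p')^{-2}\log^6p'\ll1$.
\end{proof}

For the rest of this section let
\[
Y=\sqrt{2X},\qquad W=H/Y,\qquad\cL=\log W,
\]
so that $W\to\infty$ and $W\le Y^{1/9}$. Fix $B\ge1$, let $\cA$ be the set of $\alpha=u/l$ as in \eqref{rep} with $u,l\le B$, and put $A_B=\sum_{\alpha\in\cA}A(\alpha)$. Implied constants and $o$-terms may depend on $B$ unless we say otherwise.

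We divide the $d\le W$ into blocks with gaps between them. Let
\[
M=\lfloor\cL^{1/2}\rfloor,\qquad r=\Big\lceil\frac{\log\cL}{\log2}\Big\rceil,\qquad J=\Big\lfloor\frac{\cL}{M\log2}\Big\rfloor,
\]
and for $1\le j\le J$ define
\[
I_j=\big(W2^{-jm_0+r},\,W2^{-(j-1)m_0-r}\big],\quad m_0=M,\qquad
f_j(y)=\sum_{\alpha\in\cA}\sum_{d\in I_j}c(\alpha,d)\cos\Big(\frac{2\pi\sqrt\alpha\,y}d-\frac{3\pi}4\Big).
\]
By \eqref{means},
\begin{equation}\label{gaps}
\sum_{d\in I_j}\frac{\beta(d)^2}d\ll M,\qquad\sum_{\substack{d\le W\\d\notin I_1\cup\dots\cup I_J}}\frac{\beta(d)^2}d\ll Jr+M=o(\cL).
\end{equation}

\begin{lemma}\label{blocks}
With an absolute constant $C$ we have
\begin{equation}\label{b1}
\Big\|\cE-\sum_jf_j\Big\|_W^2\le CB^{-1/4}\cL+o(\cL).
\end{equation}
Further,
\begin{equation}\label{b2}
\frac1Y\int_Y^{2Y}\Big(\sum_jf_j^2-\frac12A_B\cL\Big)^2dy=o(\cL^2),\qquad\frac1Y\int_Y^{2Y}\sum_jf_j^4\,dy\ll\cL^{3/2}.
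\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{approx} gives $\|\cE-P\|_W\ll1$. Let $c'(\nu)$ be the coefficients of $P-\sum f_j$. By \eqref{MV} and \eqref{spacing}, applied for each fixed value of $y'-y$,
\[
\Big\|P-\sum_jf_j\Big\|_W^2\ll\sum_\nu c'(\nu)^2\min(1,W^2\nu)
\]
with an absolute constant. By \eqref{cstar}, the terms with $\alpha\notin\cA$ contribute at most an absolute constant times
\[
\sum_{\max(u,l)>B}u^{-4/3}l^{-2}(\cL+\log2u)\ll B^{-1/4}\cL .
\]
Let $\alpha\in\cA$. The terms with $d>W$ contribute $O(1)$. Those with $d$ in one of the $I_j$ contribute $O(1)$ by \eqref{cY}, since $ld^2\le BY^{2/9}\le Y^{1/4}$. The rest contribute $o(\cL)$ by \eqref{gaps}. This proves \eqref{b1}.

Put $v_j=\frac12\sum_{\alpha\in\cA}\sum_{d\in I_j}c(\alpha,d)^2$. By \eqref{Aalpha} and \eqref{gaps} we have $v_j\ll M$ and $\sum v_j=\frac12A_B\cL+o(\cL)$. Since $JM^2\ll\cL^{3/2}$, both parts of \eqref{b2} will follow if we prove that, for every non-empty $S\subseteq\{1,\dots,J\}$,
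\begin{equation}\label{b3}
\frac1Y\int_Y^{2Y}\Big(\sum_{j\in S}(f_j^2-v_j)\Big)^2dy\ll|S|M^2 .
\end{equation}

Allowing $d$ to take both signs, write $f_j(y)=\sum_{\alpha\in\cA}\sum_{|d|\in I_j}a(\alpha,d)e(\sqrt\alpha\,y/d)$, where $|a(\alpha,d)|=\frac12|c(\alpha,|d|)|$. The non-zero terms have distinct frequencies, because \eqref{rep} is unique. So the constant term of $f_j^2$ is $v_j$. The sum in \eqref{b3} is then a sum of $|\cA|^2$ trigonometric polynomials, one for each pair $\alpha,\alpha'$, with the non-zero frequencies
\[
\frac{\sqrt\alpha}{d_1}+\frac{\sqrt{\alpha'}}{d_2},\qquad|d_1|,|d_2|\in I_j,\quad j\in S .
\]

Fix $\alpha$ and $\alpha'$. The difference of two such frequencies has the form $(n_1\sqrt\alpha+n_2\sqrt{\alpha'})/(d_1d_2d_3d_4)$ with integers $|n_i|\le2W^3$. If the numerator is not zero it is $\gg W^{-3}$. Indeed, either $n_1^2\alpha-n_2^2\alpha'$ is a non-zero rational with denominator at most $B^2$, or the numerator is $2n_1\sqrt\alpha$. Distinct frequencies therefore differ by $\gg W^{-7}\ge Y^{-7/9}$. By \eqref{MV} the mean square of the polynomial is
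\[
\ll\sum|a(\alpha,d_1)a(\alpha',d_2)a(\alpha,d_3)a(\alpha',d_4)|,
\]
where the sum is over the solutions of
\[
\frac{\sqrt\alpha}{d_1}+\frac{\sqrt{\alpha'}}{d_2}+\frac{\sqrt\alpha}{d_3}+\frac{\sqrt{\alpha'}}{d_4}=0
\]
in which the first two terms do not cancel and $|d_1|,|d_2|$ lie in the same $I_j$ with $j\in S$.

If some two terms cancel, then the last two terms are the negatives of the first two, in some order. Such solutions contribute $\ll\sum_{j\in S}v_j^2\ll|S|M^2$. If no two terms cancel, then $\sqrt{\alpha'/\alpha}$ is rational, and these solutions contribute $O(1)$ by Lemma \ref{four}. This proves \eqref{b3}.
\end{proof}

We use the martingale central limit theorem in the following form, which is contained in \cite[Theorem 2.3]{McLeish}.

\begin{proposition}[McLeish]
For each $n$ let $(\xi_{n,j})_j$ be a finite sequence of real martingale differences. Suppose that $\EE\max_j\xi_{n,j}^2\to0$ and that $\sum_j\xi_{n,j}^2\to1$ in probability. Then $\sum_j\xi_{n,j}$ tends in distribution to the standard normal law.
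\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $x\in[X,2X]$ and $0\le\theta\le1$ put
\[
y=y(x,\theta)=(1-\theta)\sqrt{2x}+\theta\sqrt{2(x+H)} .
\]
For fixed $x$ this runs over a subinterval of $[Y,2Y]$ whose length is between $W/2$ and $W$. We regard functions of $y$ as random variables on $0\le\theta\le1$. We write $\EE$ for the integral over $\theta$, and $\langle\,\cdot\,\rangle$ for the average over $x\in[X,2X]$. Since $\partial y/\partial x\asymp1/Y$, we have for each fixed $\theta$ and each $f\ge0$
\begin{equation}\label{avg1}
\langle f(y(x,\theta))\rangle\ll\frac1Y\int_Y^{2Y}f(y)\,dy .
\end{equation}
The variance of $f$ is half the mean of $|f(y)-f(y')|^2$ over pairs of points in the subinterval. A given $y$ lies in the subinterval for a set of $x$ of measure at most $H$, and $H/X=2W/Y$. Hence for every $f$
\begin{equation}\label{avg2}
\big\langle\EE|f-\EE f|^2\big\rangle\ll\|f\|_W^2,
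\end{equation}
with an absolute constant.

Let $\cF_j$ be generated by the partition of $[0,1]$ into $2^{jM}$ equal intervals. For each $x$ the variables
\[
\xi_j=\EE(f_j\mid\cF_j)-\EE(f_j\mid\cF_{j-1}),\qquad1\le j\le J,
\]
are martingale differences, and we show that they are close to the $f_j$. An atom of $\cF_j$ corresponds to a $y$-interval of length at most $W2^{-jM}$. By Poincar\'e's inequality on each atom, followed by \eqref{avg1} and \eqref{MV},
\[
\big\langle\EE|f_j-\EE(f_j\mid\cF_j)|^2\big\rangle\le(W2^{-jM})^2\big\langle\EE|f_j'(y)|^2\big\rangle\ll(W2^{-jM})^2\sum_{d\in I_j}\frac{\beta(d)^2}{d^3}\ll2^{-2r}.
\]
An atom of $\cF_{j-1}$ corresponds to a $y$-interval of length at least $\frac12W2^{-(j-1)M}$. The mean of $f_j$ over it is a difference quotient of the termwise primitive of $f_j$. Applying \eqref{avg1} and \eqref{MV} to this primitive at the two endpoints, we get
\[
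\big\langle\EE|\EE(f_j\mid\cF_{j-1})|^2\big\rangle\ll(W2^{-(j-1)M})^{-2}\sum_{d\in I_j}\beta(d)^2d\ll2^{-2r}.
\]
Thus $\langle\EE|f_j-\xi_j|^2\rangle\ll\cL^{-2}$.

We have $J\ll\cL^{1/2}$, $\langle\EE f_j^2\rangle\ll M$ and $\EE\xi_j=0$. So Lemma \ref{blocks}, \eqref{avg1}, \eqref{avg2} and Cauchy's inequality give, with $C'$ absolute,
\begin{align*}
\Big\langle\EE\Big|\cE-\EE\cE-\sum_j\xi_j\Big|^2\Big\rangle&\le C'B^{-1/4}\cL+o(\cL),\\
\Big\langle\EE\Big|\sum_j\xi_j^2-\frac12A_B\cL\Big|\Big\rangle&=o(\cL),\\
\big\langle\EE\max_j\xi_j^2\big\rangle&\ll\Big\langle\EE\sum_jf_j^4\Big\rangle^{1/2}+1\ll\cL^{3/4}.
\end{align*}
These hold for each fixed $B$, and $A_B\to A$ as $B\to\infty$. We let $B$ tend to infinity sufficiently slowly with $X$. Then the function
\[
\eta(x)=\frac1\cL\,\EE\bigg(\Big|\cE-\EE\cE-\sum_j\xi_j\Big|^2+\Big|\sum_j\xi_j^2-\frac12A\cL\Big|+\max_j\xi_j^2\bigg)
\]
satisfies $\langle\eta\rangle\to0$. We take as the exceptional set those $x$ with $\eta(x)>\langle\eta\rangle^{1/2}$; it has measure $o(X)$.

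Take any sequence of values $X\to\infty$ and any non-exceptional $x\in[X,2X]$. The Proposition shows that $(\cE-\EE\cE)/\sqrt{A\cL/2}$ tends in distribution to the standard normal law along this sequence. Since the sequence is arbitrary and the limit law is continuous, the distribution functions converge uniformly in $x$ and $v$.

Finally put $t=y^2/2$. The measure $dt/H$ on $[x,x+H]$ is $(1+O(W/Y))\,d\theta$, and $\sqrt y=(2x)^{1/4}(1+O(W/Y))$. As $\cE(y)\ll Y^{2/3}$ and $W/Y\le Y^{-8/9}$, it follows from \eqref{cE} that
\[
E(t)-\overline E(x,H)=\frac{C_2}{\pi^2}(2x)^{1/4}\big(\cE(y)-\EE\cE+o(1)\big).
\]
Since $\cL\sim\log(H/\sqrt X)$, the theorem follows with $\kappa$ as in \eqref{kappa}.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathcal S$ be the set of $t$ with $|E(t)|\le\eta t^{1/4}\sqrt{\log t}$. Take $H=X^{5/9}$, so that $\log(H/\sqrt X)=\frac1{18}\log X$. For $t\in\mathcal S\cap[x,x+H]$ the quotient in Theorem \ref{thm1} lies in an interval of length $O(\eta)$ which does not depend on $t$. So for non-exceptional $x$ we have $\meas(\mathcal S\cap[x,x+H])\le(C\eta+o(1))H$. Integrating over $X\le x\le2X$ gives \eqref{small}. The mean square bound follows on taking $\eta=1/(2C)$.
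\end{proof}

For Theorem \ref{thm3} we must pass from the values of $\zeta'$ at the zeros to the values of $\zeta$ just off the critical line.

\begin{lemma}\label{convex}
Assume the Riemann Hypothesis and that the zeros are simple. Let $\rho=\frac12+i\gamma$ and $\rho'=\frac12+i\gamma'$ be consecutive zeros with $0<\gamma<\gamma'$. For $\gamma\le t\le\gamma'$ and $0<\delta\le1$,
\[
\frac1{|\zeta(\frac12+\delta+it)|}\ll t^{\delta/2}\bigg(\frac1{|\zeta'(\rho)|\,|\delta+i(t-\gamma)|}+\frac1{|\zeta'(\rho')|\,|\delta+i(t-\gamma')|}\bigg).
\]
\end{lemma}

\begin{proof}
Let $\Xi(z)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, where $s=\frac12+iz$, and write $\Xi(z)=(z-\gamma)(z-\gamma')\Theta(z)$. By the Hadamard product, $\Theta$ is a locally uniform limit of polynomials whose zeros are real and lie outside $[\gamma,\gamma']$. Hence $|\Theta(t-i\delta)|\ge|\Theta(t)|$. For the same reason $1/|\Theta|$ is logarithmically convex, and so convex, on $[\gamma,\gamma']$. Evaluating it at the endpoints, we obtain
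\[
\frac1{|\Theta(t-i\delta)|}\le\frac{\gamma'-t}{|\Xi'(\gamma)|}+\frac{t-\gamma}{|\Xi'(\gamma')|}.
\]
With $z=t-i\delta$ this gives
\[
\frac1{|\Xi(z)|}\le\frac1{|\Xi'(\gamma)|\,|z-\gamma|}+\frac1{|\Xi'(\gamma')|\,|z-\gamma'|}.
\]
Since $\gamma'-\gamma\ll1$, the lemma follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bounds in \eqref{ms} and \eqref{normal} follow from Theorem \ref{thm2}. Let $\delta=1/\log X$ and fix $1<k<k_0$. By Lemma \ref{convex} and \eqref{GH}, for $T\ge20$,
\begin{equation}\label{negmom}
\int_T^{2T}|\zeta(\tfrac12+\delta+it)|^{-2k}dt\ll\delta^{1-2k}\,T^{1+k\delta}(\log T)^{(k-1)^2}.
\end{equation}

On the Riemann Hypothesis $Z(w)G(w)$ is analytic for $\frac14+\frac\delta2\le\sigma\le\frac34$ and tends to zero there as $|t|\to\infty$. This follows from \eqref{Gcont}, \eqref{Z} and \cite[Section 14.2]{Titchmarsh}. We move the line in \eqref{Eint} to the left edge of this strip, interpreting the integral as a symmetric limit. Plancherel's theorem and Fatou's lemma then give
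\begin{equation}\label{pl2}
\int_1^X\frac{E(x)^2}{x^{3/2}}\,dx\ll\int_0^\infty\frac{E(x)^2}{x^{3/2+\delta}}\,dx\ll\int_0^\infty\Big|Z\Big(\frac s2\Big)G\Big(\frac s2\Big)\Big|^2dt,\qquad s=\frac12+\delta+it .
\end{equation}
The range $t\le20$ contains one simple zero and contributes $O(1/\delta)$. For $t\ge20$ the integrand is
\[
\ll t^{-1-2\delta}\,|\zeta(1-s/2)|^2\,|\zeta(s)|^{-2}.
\]
On the Riemann Hypothesis every fixed moment of $\zeta$ is bounded, uniformly on the lines with real part between $2/3$ and $3/4$, see \cite[Theorem 13.2 and Section 7.8]{Titchmarsh}. By H\"older's inequality and \eqref{negmom}, the range $T\le t\le2T$ therefore contributes
\[
\ll\delta^{1/k-2}\,T^{-\delta}(\log T)^{(k-1)^2}.
\]
Summing over $T=20\cdot2^j$, we find that \eqref{pl2} is $\ll(\log X)^{3-1/k+(k-1)^2}$. Taking $k$ close to $1$ proves \eqref{ms}.

By \eqref{ms}, the $x\in[\sqrt X,X]$ with $|E(x)|>x^{1/4}(\log x)^{1/2+\epsilon}$ have logarithmic measure $\ll(\log X)^{1-\epsilon}$. Adding these bounds for $X,X^{1/2},X^{1/4},\dots$ gives the upper bound in \eqref{normal}.
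\end{proof}

\section{Proof of Theorem \ref{thm4}}

Let $Y$ be large, and let $z$ be the largest prime for which $L=\prod_{2<p\le z}p$ is at most $Y^{1/18}$. By the prime number theorem $z\sim\log L\sim\frac1{18}\log Y$. In this section $\lambda$ runs over the numbers $j/L$ with $j\ge1$. The terms of period $L$ in the formal expansion of $\cE$ make up the series
\[
f(y)=\sum_\lambda c(\lambda^2)\cos\Big(2\pi\lambda y-\frac{3\pi}4\Big).
\]
Sums over $\lambda$ factor into Euler products, and \eqref{local} gives
\begin{equation}\label{abs}
\sum_\lambda|c(\lambda^2)|\le\exp\big(O(z^{1/2})\big),\qquad\sum_\lambda|c(\lambda^2)|\lambda^{1/4}\le\exp\big(O(z^{1/4})\big).
\end{equation}
In particular $f$ is continuous. We first show that it takes large values of both signs.

\begin{lemma}\label{periodic}
Both $\max f$ and $\max(-f)$ are at least $\exp\big((2+o(1))\sqrt z/\log z\big)$.
\end{lemma}

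\begin{proof}
For $\operatorname{Re}s>-1/2$ let
\[
D(s)=\sum_\lambda\frac{c(\lambda^2)}{\lambda^s}=\prod_pD_p(s),\qquad D_p(s)=1_{p\mid L}\,c_p(-2)p^s+\sum_{j\ge0}\frac{c_p(2j)}{p^{js}} .
\]
We use the two points $s_0=1/z$ and $s_1=1/z+i\pi/\log z$. At both of them \eqref{local} gives
\[
D_p(s)=1-1_{p\mid L}\,p^{s-1/2}+O(p^{-3/2}).
\]
Hence $D(s_0)\ll1$. For each of the boundedly many small primes, $D_p$ is a fixed analytic function once $z\ge p$. It is not identically zero, because $c_p(0)\ne0$. Since $s_1\to0$, we get $\log|D_p(s_1)|\ll\log\log z$ for these primes. For the other primes we expand the logarithm, and so
\begin{equation}\label{Dlarge}
\log|D(s_1)|=-\sum_{p\le z}\frac1{\sqrt p}\cos\Big(\frac{\pi\log p}{\log z}\Big)+O(\log\log z)=(2+o(1))\frac{\sqrt z}{\log z}.
\end{equation}
Here we used that the cosine is $-1+o(1)$ for $p>z/\log z$, and that the smaller primes contribute $o(\sqrt z/\log z)$.

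For $s=s_0$ or $s_1$, and $\lambda\ge1/L$, we have
\[
\int_0^\infty e(\pm\lambda y)e^{-y/L^2}y^{s-1}dy=\Gamma(s)(L^{-2}\mp2\pi i\lambda)^{-s}=\Gamma(s)\Big((2\pi\lambda)^{-s}e^{\pm i\pi s/2}+O(L^{-1})\Big),
\]
because $L^{s_0}\ll1$. Summing over $\lambda$ and using \eqref{abs}, we obtain
\[
I(s):=\int_0^\infty f(y)e^{-y/L^2}y^{s-1}dy=\Gamma(s)\Big((2\pi)^{-s}\cos\Big(\frac{\pi s}2-\frac{3\pi}4\Big)D(s)+O(1)\Big).
\]
Thus $I(s_0)\ll z$ and $|I(s_1)|\gg|D(s_1)|$.

Choose a sign and let $V=\max(\pm f)$. Then $V\ge0$, since $f$ has mean zero. The function $V\mp f$ is non-negative, so its transform at $s_1$ is no larger in modulus than its transform at $s_0$:
\[
\big|V\,\Gamma(s_1)L^{2s_1}\mp I(s_1)\big|\le V\,\Gamma(s_0)L^{2s_0}\mp I(s_0).
\]
Therefore $|D(s_1)|\ll z(V+1)$, and the lemma follows from \eqref{Dlarge}.
\end{proof}

Next we transfer these values to $\cE$. Fix a smooth $\omega\ge0$ with support in $[\frac43,\frac53]$ and integral $1$, and put
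\[
\omega_Y(y)=\frac1Y\,\omega\Big(\frac yY\Big),\qquad m(Y)=\int\cE(y)\omega_Y(y)\,dy .
\]

\begin{lemma}\label{transfer}
For all large $Y$ and either choice of sign,
\[
\max_{Y\le y\le2Y}\pm\big(\cE(y)-m(Y)\big)\ge\exp\Big((2+o(1))\frac{\sqrt z}{\log z}\Big).
\]
\end{lemma}

\begin{proof}
Let $\pm f$ attain its maximum at $y^*$, and consider the Fej\'er kernel
\[
\cK(y)=1+2\sum_{\lambda<1}(1-\lambda)\cos2\pi\lambda(y-y^*).
\]
It is non-negative, and it has period $L$, mean $1$ and mean square $O(L)$. Also $\int\cK\omega_Y=1+O(Y^{-1})$.

Put $h=\cE-P$, so that $h\ll Y^{2/3}$ on $[Y,2Y]$. Since $\cK-1$ has integral zero over a period,
\[
\int h\,\omega_Y\,(\cK-1)\,dy=\frac1L\int_0^L\!\!\int\big(h(y)\omega_Y(y)-h(y+\tau)\omega_Y(y+\tau)\big)(\cK(y)-1)\,dy\,d\tau .
\]
By Cauchy's inequality and Lemma \ref{approx} with $W=L$, this is
\[
\ll L^{1/2}\|h\|_L+LY^{-1/3}\ll\big(L^2Y^{-1/9}+LY^{-1/10}\big)^{1/2}+1\ll1 .
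\]

If a frequency $\sqrt{n/q}$ of $P$ is different from a given $\lambda<1$, then the two differ by at least $1/(3QL^2)\ge Y^{-2/3}$. By the rapid decay of $\widehat\omega$, only equal frequencies make a non-negligible contribution to $\int P\omega_Y(\cK-1)$. Using \eqref{cY} to replace $c_Y$ by $c$, at a cost of $O(LY^{-1/16})$, we get
\[
\int P\,\omega_Y\,(\cK-1)\,dy=\sum_{\lambda<1}(1-\lambda)c(\lambda^2)\cos\Big(2\pi\lambda y^*-\frac{3\pi}4\Big)+O(1).
\]
This sum differs from $f(y^*)$ by at most $\sum|c(\lambda^2)|\min(1,\lambda)$, which is bounded by the second sum in \eqref{abs}. We conclude that
\[
\Big|\int\big(\cE-m(Y)\big)\,\cK\,\omega_Y\,dy-f(y^*)\Big|\le\exp\big(O(z^{1/4})\big).
\]
Since $\cK\omega_Y\ge0$, the result follows from Lemma \ref{periodic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $Y=\sqrt{2X}$. If $Y\le y\le2Y$, then $x=y^2/2$ lies in $[X,4X]$ and $z\sim\frac1{36}\log x$. Therefore
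\[
\frac{2\sqrt z}{\log z}\sim\frac13\,\frac{\sqrt{\log x}}{\log\log x}.
\]
The last assertion of the theorem follows from Lemma \ref{transfer} and \eqref{cE}, on choosing the sign to be that of $m(Y)$.

For \eqref{omega} it is enough to show that each of the inequalities $m(Y)\ge-1$ and $m(Y)\le1$ holds for arbitrarily large $Y$. By \eqref{cE} and Mellin inversion, with $s=2w-\frac12$ and $\frac12<\operatorname{Re}s<\frac32$,
\[
\int_0^\infty\frac{m(Y)}{Y^{s+1}}\,dY=2\pi^2\,4^{-w}Z(w)G(w)\int\omega(u)u^s\,du .
\]
By \eqref{cE} we also have $m(Y)\ll Y^a$ for all $Y>0$, for each fixed $a\in(\frac12,\frac32)$. So the integral over $0<Y\le1$ is analytic for $\operatorname{Re}s<\frac32$, and the integral over $Y\ge1$ converges for $\operatorname{Re}s>\frac12$. Since $\zeta$ has no positive real zeros, \eqref{Gcont} shows that the latter continues analytically along the real segment $-\frac12<s<\frac32$.

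Suppose that $m(Y)>1$ for all large $Y$, or that $m(Y)<-1$ for all large $Y$. Then the abscissa of convergence of $\int_1^\infty m(Y)Y^{-s-1}dY$ lies in $[0,\frac12]$. By Landau's theorem \cite[Lemma 15.1]{MV2}, the Mellin integral of a function which is eventually of one sign is singular at the real point of its line of convergence. This contradiction completes the proof.
\end{proof}

\end{document}
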